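\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\ITT}{\mathsf{ITT}}
\newcommand{\FE}{\mathsf{FE}}
\newcommand{\UA}{\mathsf{UA}}
\newcommand{\CUA}{\mathsf{CUA}}
\newcommand{\FamCUA}{\mathsf{FamCUA}}
\newcommand{\CCUA}{\mathsf{CCUA}}
\newcommand{\NUA}{\mathsf{NUA}}
\newcommand{\AUA}{\mathsf{AUA}}
\newcommand{\Abs}{\mathsf{Abs}}
\newcommand{\Contr}{\mathsf{Contr}}
\newcommand{\id}{\mathsf{id}}
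\newcommand{\refl}{\mathsf{refl}}
\newcommand{\pr}{\mathsf{pr}}
\newcommand{\const}{\mathsf{const}}
\newcommand{\coe}{\mathsf{coe}}
\newcommand{\Sing}{\mathsf{Sing}}
\newcommand{\gr}{\mathsf{gr}}
\newcommand{\code}{\mathsf{code}}
\newcommand{\app}{\mathsf{app}}
\newcommand{\Eq}{\mathsf{Eq}}
\newcommand{\inl}{\mathsf{inl}}
\newcommand{\inr}{\mathsf{inr}}
\newcommand{\Bool}{\mathsf{Bool}}
\newcommand{\true}{\mathsf{true}}
\newcommand{\false}{\mathsf{false}}
\newcommand{\cpy}{\mathsf{copy}}
\newcommand{\Poly}{\mathbf{Poly}}

\title{The Limits of Univalence Without Function Extensionality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cavallo and H\"ofer proved that function extensionality does not follow from categorical univalence, the variant of univalence in which the two inverse laws of an equivalence are equalities of functions instead of homotopies.
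Working in the same type theory, we show that neither law can be relaxed.
If either one is a homotopy, then the bare assertion that equivalent types are equal, with no computation rule, implies function extensionality in the universe.
The proof is a diagonal argument.
It follows that approximate univalence is equivalent to univalence, which answers questions of Swan and of Cavallo and H\"ofer for this theory.
We also strengthen the independence theorem itself: categorical univalence is consistent with the failure of function extensionality for closed functions on the booleans.
\end{abstract}

\section{Introduction}\label{sec:intro}

Function extensionality was among the first consequences that Voevodsky drew from his univalence axiom \cite[\S4.9]{HoTT}.
The usual proofs need more than a path between any two equivalent types.
They also use that transport along this path is equal, as a function, to the given equivalence.
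That is already an equality of functions, so one may suspect that extensionality has been built into the statement of the axiom.

Cavallo and H\"ofer \cite{CH} recently confirmed a form of this suspicion, answering a question of Dorais \cite{Dorais}.
We recall their setting.
The theory $\ITT$ is intensional Martin-L\"of type theory with one universe $\U$ and strict $\eta$ rules for $\Pi$, $\Sigma$, and unit types.
A \emph{homotopy} $f \sim g$ is an element of $\prod_a fa = ga$.
An \emph{equivalence} $A \simeq B$ consists of maps $f : A \to B$ and $s,r : B \to A$ with homotopies $fs \sim \id_B$ and $rf \sim \id_A$.
A \emph{categorical equivalence} $A \cong B$ has paths $fs = \id_B$ and $rf = \id_A$ in place of the homotopies.

\begin{definition}
\emph{Function extensionality} ($\FE$) says that the canonical map $(f = g) \to (f \sim g)$ is an equivalence for all dependent functions $f,g : \prod_{a:A} B(a)$.
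Its restriction to $A : \U$ and $B : A \to \U$ is $\FE_\U$.
\end{definition}

\begin{definition}
\emph{Univalence} ($\UA_\U$) and \emph{categorical univalence} ($\CUA_\U$) say, respectively, that the canonical maps
\[
  (A =_\U B) \to (A \simeq B) \qquad\text{and}\qquad (A =_\U B) \to (A \cong B)
\]
are equivalences for all $A,B : \U$.
\end{definition}

Cavallo and H\"ofer also consider two strengthenings of $\CUA_\U$.
The familial version $\FamCUA_\U$ makes the corresponding demand on families $A,B : I \to \U$ for every $I : \U$, with inverse laws given by paths between families of functions.
The version $\CCUA_\U$ asks that $(A =_\U B) \to (A \cong B)$ itself be a categorical equivalence.
Their main theorem is that
\[
  \ITT + \FamCUA_\U \nvdash \FE_\U,
\]
and they prove the same for $\CCUA_\U$.

One can try to improve this theorem by strengthening the univalence principle on the left, or by weakening the extensionality principle on the right.
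For the first purpose, the natural candidates are the following axioms, which apply to all equivalences but assert no equality of functions.
We write $\coe(p) : A \to B$ for transport along $p : A =_\U B$.

\begin{definition}
\emph{Naive univalence} ($\NUA_\U$) says that there is a map $(A \simeq B) \to (A =_\U B)$ for all $A,B : \U$ \cite[Definition 3.3]{OP}.
\emph{Approximate univalence} ($\AUA_\U$) says that for all $A,B : \U$ and $e : A \simeq B$ we have a path $p : A =_\U B$ with $\coe(p) \sim e$.
\end{definition}

Approximate univalence is Van den Berg's notion of univalence in path categories \cite[Definition 2.13]{vdB}.
Whether it implies function extensionality is recorded as an open problem by Swan \cite[Remark 4.6]{Swan} and by Cavallo and H\"ofer \cite[\S6.3]{CH}.
We show that it does, and that the naive axiom is already enough.

\begin{theorem}[\ref{thm:naive}, \ref{cor:ua}]
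$\ITT + \NUA_\U \vdash \FE_\U$, and consequently $\ITT \vdash \AUA_\U \leftrightarrow \UA_\U$.
The first statement remains true if $\NUA_\U$ is restricted to equivalences for which a specified one of the two inverse laws is a path.
\end{theorem}

Thus, of the four ways to state the two inverse laws, Dorais' is the only one for which an independence theorem can hold.
The result comes from a characterization of $\FE$ that does not mention universes, and which also answers the question on approximate equivalence improvement in \cite[\S6.3]{CH}.

\begin{theorem}[\ref{thm:main}]
In $\ITT$, $\FE$ holds if and only if for every family $Q$ of contractible types over a type $A$ there is some categorical equivalence $\bigl(\sum_{a:A} Q(a)\bigr) \cong A$.
\end{theorem}

The categorical equivalence need not have anything to do with the projection, so the proof cannot proceed by computing with it.
Instead we argue by size.
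Let $K$ be the type of endomaps of $A$ equipped with a homotopy to the identity.
The hypothesis lets us encode $X \to K$ in the fixed type $A \to A$, for \emph{every} type $X$.
For classical sets, Cantor's theorem would then forbid $K$ from having two elements.
Constructively, we reach the same conclusion by combining Lawvere's fixed point argument \cite{Lawvere} with Curry's paradox \cite{Curry}.

The second kind of improvement is possible.
The counterexample to $\FE_\U$ in \cite{CH} involves special types supplied by the model, and so leaves open whether categorical univalence gives extensionality at the types one can write down.
It does not, even for $\Bool \coloneqq 1+1$.

\begin{theorem}[\ref{thm:bool}]
$\ITT + \FamCUA_\U + \CCUA_\U$ is consistent with
\[
  \bigl(\lambda b.\ \mathsf{if}\ b\ \mathsf{then}\ \true\ \mathsf{else}\ \false\bigr) \neq \id_\Bool
\]
together with the statement that no path $\Bool =_\U \Bool$ transports $\true$ to $\false$.
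\end{theorem}

\subsection{Outline}

Section~\ref{sec:absorption} introduces our hypothesis on contractible families and collects some elementary lemmas.
The diagonal argument is in Section~\ref{sec:diagonal}, and Section~\ref{sec:univalence} draws its consequences for univalence.
In Section~\ref{sec:bool} we modify the polynomial model to obtain the stronger independence theorem.
Section~\ref{sec:variations} considers a still weaker axiom and the role of the $\eta$ rules, and states two questions that we leave open.
Section~\ref{sec:related} discusses related work.

\section{Absorbing contractible families}\label{sec:absorption}

We use the theory $\ITT$ exactly as in \cite[\S2]{CH}.
It has $\Sigma$, $\Pi$, identity, binary coproduct, empty, and unit types, and $\U$ is closed under all of them.
All $\beta$ rules are strict, as are the $\eta$ rules for $\Sigma$, $\Pi$, and $1$.
We write $\equiv$ for strict equality, $=$ for identity types, and $x \neq y$ for $(x = y) \to 0$.
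Types in $\U$ are called \emph{small}.
A principle stated for all types is a rule, available in every context.
Existence statements inside the theory are always meant in the untruncated sense.

We write $\const\,y$ for the constant function with value $y$, and composition of functions by juxtaposition.
Composition is strictly associative and unital.
For $y : Y$, the \emph{singleton} $\Sing(y) \coloneqq \sum_{y' : Y} (y = y')$ is contractible with center $(y,\refl)$.
Besides basic facts about paths and contractible types, for which we refer to Rijke \cite{Rijke}, we use the following theorem of Voevodsky \cite[Theorem 4.9.5]{HoTT}, \cite[Theorem 13.1.2]{Rijke}.

\begin{proposition}\label{prop:weak}
If $\prod_{a:A} P(a)$ is contractible for every family $P$ of contractible types, then $\FE$ holds.
If this is so for small $A$ and $P$, then $\FE_\U$ holds.
\end{proposition}

\subsection{Sections and endomaps}

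The \emph{graph} of $u : \prod_{a:A} P(a)$ is the function $\gr(u) \coloneqq \lambda a.(a,ua) : A \to \sum_{a:A} P(a)$.
A path between two graphs may move the first component along a nontrivial loop at $\id_A$.
Nevertheless, graphs determine sections.

\begin{lemma}\label{lem:graph}
For $u,v : \prod_{a:A} P(a)$, if $\gr(u) = \gr(v)$ then $u = v$.
\end{lemma}
\begin{proof}
For $g : A \to \sum_{a:A} P(a)$, let $D(g)$ be the identity type
\[
  \bigl(\lambda a.\,\pr_2(ga)\bigr) = \bigl(\lambda a.\,v(\pr_1(ga))\bigr)
  \qquad\text{in}\qquad \textstyle\prod_{a:A} P(\pr_1(ga)).
\]
Then $D(\gr(v)) \equiv (v = v)$ and $D(\gr(u)) \equiv (u = v)$.
Transport $\refl$ backwards along the given path.
\end{proof}

\begin{definition}\label{def:K}
For a type $A$, let $K_A \coloneqq \prod_{a:A} \Sing(a)$.
The \emph{underlying map} of $k : K_A$ is $|k| \coloneqq \lambda a.\,\pr_1(ka) : A \to A$.
\end{definition}

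A map $t : A \to A$ with a homotopy $H : \id_A \sim t$ determines the element $\lambda a.(ta,Ha)$ of $K_A$, whose underlying map is strictly $t$.
In particular, $k_\id \coloneqq \lambda a.(a,\refl)$ has $|k_\id| \equiv \id_A$.

\begin{lemma}\label{lem:reduction}
If $K_A$ is a proposition for every type $A$, then $\FE$ holds.
If it is a proposition for every small $A$, then $\FE_\U$ holds.
\end{lemma}
\begin{proof}
Let $P$ be a family of contractible types over $A$, with centers $c : \prod_{a:A} P(a)$.
Put $B \coloneqq \sum_{a:A} P(a)$ and $t \coloneqq \gr(c)\,\pr_1 : B \to B$.
The contractions give a homotopy $\id_B \sim t$, and hence an element of $K_B$ with underlying map $t$.
By hypothesis this element equals $k_\id$, so $t = \id_B$.
For any $u : \prod_{a:A} P(a)$ we now have $\gr(c) \equiv t\,\gr(u) = \gr(u)$, and so $c = u$ by Lemma~\ref{lem:graph}.
Proposition~\ref{prop:weak} applies.
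If $A$ and $P$ are small, then so is $B$.
\end{proof}

\subsection{Absorption and null-homotopies}

\begin{definition}
\emph{Absorption} ($\Abs$) says that for every type $A$ and every family $Q$ of contractible types over $A$, there is a categorical equivalence $\bigl(\sum_{a:A} Q(a)\bigr) \cong A$.
Its restriction to small $A$ and $Q$ is $\Abs_\U$.
\end{definition}

If $\varphi : B \to A$ is a categorical equivalence with section $s$ and retraction $r$, then $s = r\varphi s = r$.
So $\varphi$ has a two-sided inverse $\psi$, with paths $\psi\varphi = \id_B$ and $\varphi\psi = \id_A$.

\begin{lemma}\label{lem:power}
Assume $\Abs$. If $P$ is contractible, then $X \to P$ is contractible for every type $X$.
\end{lemma}
\begin{proof}
Absorption for the constant family $P$ over $1$ gives $\varphi : 1 \times P \to 1$ and $\psi : 1 \to 1 \times P$ with $\psi\varphi = \id$.
By the $\eta$ rule for $1$ we have $\psi\varphi \equiv \const(\psi\star)$.
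Given $h : X \to P$, apply the function $g \mapsto \lambda x.\,\pr_2(g(\star,hx))$ to the path $\psi\varphi = \id$.
The result is a path $\const(\pr_2(\psi\star)) = h$.
\end{proof}

This gives extensionality whenever one of the two functions is constant.

\begin{corollary}\label{cor:null}
Assume $\Abs$. For $y : Y$ and $h : X \to Y$, if $\const\,y \sim h$ then $\const\,y = h$.
\end{corollary}
\begin{proof}
Let $H$ be the homotopy.
By Lemma~\ref{lem:power}, the elements $\lambda x.(y,\refl)$ and $\lambda x.(hx,Hx)$ of $X \to \Sing(y)$ are equal.
Compose both with $\pr_1$.
\end{proof}

For a general homotopy $f \sim g$ one would need the singletons $\Sing(fx)$, which vary with $x$.
Lemma~\ref{lem:power} says nothing about such dependent products.
The next section closes this gap.

\section{The diagonal argument}\label{sec:diagonal}

Until Theorem~\ref{thm:main}, we assume $\Abs$ and fix a type $A$.
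We abbreviate
\[
  K \coloneqq K_A, \qquad E \coloneqq (A \to A),
\]
so that $|{-}| : K \to E$.
Our goal is to show that $K$ is a proposition.

\subsection{Coding families of endomaps}

The first step is to store an arbitrary family of elements of $K$ in a single one.

\begin{proposition}\label{prop:code}
For every type $X$ there are maps
\[
  \code_X : (X \to K) \to K, \qquad \app_X : E \to X \to E
\]
such that, for all $\tau,\tau' : X \to K$ and $x : X$,
\begin{enumerate}
\item $\app_X(|\code_X\,\tau|,x) = |\tau x|$;
\item if $|\code_X\,\tau| = |\code_X\,\tau'|$, then $\tau = \tau'$.
\end{enumerate}
\end{proposition}
\begin{proof}
For $a : A$, the type $X \to \Sing(a)$ is contractible by Lemma~\ref{lem:power}.
Let
\[
  B \coloneqq \sum_{a:A} \bigl(X \to \Sing(a)\bigr),
\]
with first projection $\pi : B \to A$.
Absorption provides $\varphi : B \to A$ and $\psi : A \to B$ with $\psi\varphi = \id_B$ and $\varphi\psi = \id_A$.

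Each $\tau : X \to K$ determines a map
\[
  \sigma_\tau \coloneqq \gr(\lambda a.\lambda x.\,\tau\,x\,a) : A \to B.
\]
We have $\pi\sigma_\tau \equiv \id_A$.
We also have $\id_B \sim \sigma_\tau\pi$, because the types $X \to \Sing(a)$ are contractible.
Conjugating by $\varphi$, we obtain an endomap
\[
  t_\tau \coloneqq \varphi\,\sigma_\tau\,\pi\,\psi : A \to A
  \qquad\text{with}\qquad \id_A \sim \varphi\psi \sim t_\tau .
\]
Let $\code_X\,\tau$ be the element of $K$ determined by $t_\tau$ and this homotopy, so that $|\code_X\,\tau| \equiv t_\tau$.

To decode, put $\iota \coloneqq \sigma_{\const\,k_\id}$ and define $\partial : E \to (A \to B)$ by $\partial t \coloneqq \psi\,t\,\varphi\,\iota$.
Applying the function $g \mapsto g\,\sigma_\tau\,\pi\,g\,\iota$ to the path $\psi\varphi = \id_B$ gives
\begin{equation}\label{eq:decode}
  \partial t_\tau \;\equiv\; (\psi\varphi)\,\sigma_\tau\,\pi\,(\psi\varphi)\,\iota \;=\; \sigma_\tau\,\pi\,\iota \;\equiv\; \sigma_\tau .
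\end{equation}
For $x : X$, define $\varepsilon_x : (A \to B) \to E$ by $\varepsilon_x(g) \coloneqq \lambda a.\,\pr_1\bigl(\pr_2(ga)\,x\bigr)$, and set $\app_X(t,x) \coloneqq \varepsilon_x(\partial t)$.
Since $\varepsilon_x(\sigma_\tau) \equiv |\tau x|$, applying $\varepsilon_x$ to \eqref{eq:decode} proves (i).

For (ii), suppose $t_\tau = t_{\tau'}$.
Then $\sigma_\tau = \sigma_{\tau'}$ by \eqref{eq:decode}.
Lemma~\ref{lem:graph} gives $(\lambda a.\lambda x.\,\tau\,x\,a) = (\lambda a.\lambda x.\,\tau'\,x\,a)$, and applying the function that exchanges the two arguments gives $\tau = \tau'$.
\end{proof}

\subsection{Fixed points and implication}

We regard a pair of endomaps as a name for the statement that they are equal.
Let
\[
  W \coloneqq E \times E, \qquad \Eq(w) \coloneqq (w_1 =_E w_2),
\]
where $w_1,w_2$ are the components of $w : W$.
We use Proposition~\ref{prop:code} twice.
With $X \coloneqq W$ it yields fixed points, by Lawvere's argument \cite{Lawvere}.

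\begin{lemma}\label{lem:fix}
For all $n_1,n_2 : W \to K$ there is $w : W$ with $w_1 = |n_1 w|$ and $w_2 = |n_2 w|$.
\end{lemma}
\begin{proof}
Define $\delta : W \to W$ and $d : W$ by
\[
  \delta(v) \coloneqq \bigl(\app_W(v_1,v),\ \app_W(v_2,v)\bigr),
  \qquad
  d \coloneqq \bigl(|\code_W(n_1 \circ \delta)|,\ |\code_W(n_2 \circ \delta)|\bigr),
\]
and let $w \coloneqq \delta(d)$.
For $i = 1,2$, Proposition~\ref{prop:code}(i) gives
\[
  w_i \;\equiv\; \app_W\bigl(|\code_W(n_i \circ \delta)|,d\bigr) \;=\; |n_i(\delta(d))| \;\equiv\; |n_i w|. \qedhere
\]
\end{proof}

With $X \coloneqq \Eq(w)$ it shows that the statements which have names are closed under a form of implication.

\begin{lemma}\label{lem:imp}
For all $k_1,k_2 : K$ there are $n_1,n_2 : W \to K$ such that, for every $w : W$, we have a logical equivalence
\[
  \bigl(|n_1 w| = |n_2 w|\bigr) \;\longleftrightarrow\; \bigl(\Eq(w) \to k_1 = k_2\bigr).
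\]
\end{lemma}
\begin{proof}
Extend the context by $w : W$ and apply Proposition~\ref{prop:code} to the type $\Eq(w)$.
Define
\[
  n_i(w) \coloneqq \code_{\Eq(w)}(\const\,k_i).
\]
If $|n_1 w| = |n_2 w|$, then $\const\,k_1 = \const\,k_2$ in $\Eq(w) \to K$ by Proposition~\ref{prop:code}(ii).
Evaluating this path at any element of $\Eq(w)$ gives $k_1 = k_2$.

Conversely, a map $\Eq(w) \to k_1 = k_2$ is a homotopy $\const\,k_1 \sim \const\,k_2$.
Corollary~\ref{cor:null} turns it into a path, to which we apply $|\code_{\Eq(w)}(-)|$.
\end{proof}

\begin{proposition}\label{prop:K}
The type $K$ is a proposition.
\end{proposition}
\begin{proof}
Let $k_1,k_2 : K$.
Take $n_1,n_2$ from Lemma~\ref{lem:imp}, and then $w$ from Lemma~\ref{lem:fix}.
Concatenation with the paths $w_i = |n_i w|$ shows that $\Eq(w)$ is logically equivalent to $|n_1 w| = |n_2 w|$.
We therefore have maps
\[
  \alpha : \Eq(w) \to \bigl(\Eq(w) \to k_1 = k_2\bigr),
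  \qquad
  \beta : \bigl(\Eq(w) \to k_1 = k_2\bigr) \to \Eq(w).
\]
As in Curry's paradox, put $\omega \coloneqq \lambda x.\,\alpha\,x\,x$.
Then $\omega(\beta\,\omega) : k_1 = k_2$.
\end{proof}

\subsection{Characterizing function extensionality}

We now drop the standing assumption of $\Abs$.

\begin{theorem}\label{thm:main}
In $\ITT$, the following are logically equivalent:
\begin{enumerate}
\item $\FE$;
\item approximate equivalence improvement: every equivalence $A \to B$ is homotopic to a categorical equivalence;
\item for all types $A,B$ there is a map $(A \simeq B) \to (A \cong B)$;
\item $\Abs$.
\end{enumerate}
The same holds when all four statements are restricted to small types.
\end{theorem}
\begin{proof}
Under $\FE$ the two homotopies of an equivalence yield paths, so (i) implies (ii).
That (ii) implies (iii) is immediate.
The projection from the total space of a family of contractible types is an equivalence, so (iii) implies (iv).
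Finally, (iv) implies (i) by Proposition~\ref{prop:K} and Lemma~\ref{lem:reduction}.

For the restricted statement, let $A$ be small.
Then $\Sing(a)$, $K$, $E$, $W$, and $\Eq(w)$ are small.
We used Proposition~\ref{prop:code} only for $X$ equal to $W$ or $\Eq(w)$, and Lemma~\ref{lem:power} only for singletons in $A$ and in $K$.
So every instance of absorption in the proof of Proposition~\ref{prop:K} is an instance of $\Abs_\U$.
\end{proof}

The implication from (ii) to (i) answers the question posed in \cite[\S6.3]{CH}.

\section{Function extensionality from naive univalence}\label{sec:univalence}

Two notions lie between equivalences and categorical equivalences.

\begin{definition}
Let $A \simeq_{\mathrm s} B$ be the type of maps $f : A \to B$ and $s,r : B \to A$ with $fs = \id_B$ and $rf \sim \id_A$.
Let $A \simeq_{\mathrm r} B$ be the type of such maps with $fs \sim \id_B$ and $rf = \id_A$.
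\end{definition}

\begin{theorem}\label{thm:naive}
Let $\approx$ be any one of $\simeq$, $\simeq_{\mathrm s}$, and $\simeq_{\mathrm r}$. Then
\[
  \ITT \vdash \Bigl(\prod_{A,B:\U} (A \approx B) \to (A =_\U B)\Bigr) \to \FE_\U .
\]
In particular, $\ITT + \NUA_\U \vdash \FE_\U$.
\end{theorem}
\begin{proof}
By Theorem~\ref{thm:main} it suffices to prove $\Abs_\U$.
Let $Q$ be a small family of contractible types over $A : \U$ with centers $c$, and put $B \coloneqq \sum_{a:A} Q(a)$.
The projection $\pi : B \to A$ and the map $\iota \coloneqq \gr(c)$ satisfy $\pi\iota \equiv \id_A$ and $\iota\pi \sim \id_B$.
Taking $f \coloneqq \pi$ and $s,r \coloneqq \iota$ gives $B \simeq_{\mathrm s} A$ and $B \simeq A$.
Taking $f \coloneqq \iota$ and $s,r \coloneqq \pi$ gives $A \simeq_{\mathrm r} B$.
In each case the hypothesis yields a path between $B$ and $A$, and hence $B \cong A$ by path induction.
\end{proof}

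\begin{corollary}\label{cor:ua}
In $\ITT$, the following are logically equivalent:
\begin{enumerate}
\item $\UA_\U$;
\item $\AUA_\U$;
\item $\NUA_\U$ and $\CUA_\U$ together;
\item the canonical map $(A =_\U B) \to (A \simeq_{\mathrm s} B)$ is an equivalence for all $A,B : \U$;
\item the canonical map $(A =_\U B) \to (A \simeq_{\mathrm r} B)$ is an equivalence for all $A,B : \U$.
\end{enumerate}
\end{corollary}
\begin{proof}
Each statement implies $\FE_\U$ by Theorem~\ref{thm:naive}, so we may assume $\FE_\U$ throughout.
The forgetful maps from $A \cong B$, $A \simeq_{\mathrm s} B$, and $A \simeq_{\mathrm r} B$ to $A \simeq B$ are then equivalences.
By path induction they commute, up to homotopy, with the canonical maps out of $A =_\U B$.
Since $\UA_\U$ implies $\NUA_\U$, it follows by 2-out-of-3 that (i), (iii), (iv), and (v) are equivalent.

Clearly (i) implies (ii).
For the converse we use the retract argument of Licata \cite{Licata16} and of Orton and Pitts \cite[Theorem 3.5]{OP}.
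Given $e : A \simeq B$, take $p : A =_\U B$ with $\coe(p) \sim e$.
By $\FE_\U$, the function $\coe(p)$ equals the underlying function of $e$, and being an equivalence is a proposition \cite[Theorem 4.3.2]{HoTT}.
So the canonical map sends $p$ to an element equal to $e$.
Thus $\sum_{B:\U} (A \simeq B)$ is a homotopy retract of $\sum_{B:\U} (A =_\U B)$, and is contractible.
The fundamental theorem of identity types \cite[Theorem 11.2.2]{Rijke} gives $\UA_\U$.
\end{proof}

\section{Categorical univalence without extensionality for booleans}\label{sec:bool}

We turn to the other side of the independence theorem.
Let $\Bool \coloneqq 1+1$, with $\false \coloneqq \inl(\star)$ and $\true \coloneqq \inr(\star)$.
Let $\cpy : \Bool \to \Bool$ be defined by the coproduct eliminator, sending $\inl(x)$ to $\false$ and $\inr(x)$ to $\true$.
Case analysis gives $\cpy \sim \id_\Bool$.

Cavallo and H\"ofer use Von Glehn's polynomial model \cite{vG}.
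Coproducts in that model satisfy a strict $\eta$ rule, so $\cpy \equiv \id_\Bool$ there.
We will change the interpretation of coproducts.
The device we use, multiplication by a contractible type in a slice model, is taken from \cite[\S\S6.1--6.2]{CH}, where it is applied to the universe and to identity types.

\subsection{A slice of the polynomial model}

The following proposition collects everything we need from \cite{CH}.

\begin{proposition}\label{prop:model}
There is a model $\mathcal M$ of $\ITT$ with a closed small type $T$ and a closed term $t_0 : T$ such that:
\begin{enumerate}
\item $\mathcal M$ satisfies $\FamCUA_\U$ and $\CCUA_\U$, and has no closed term of type $0$;
\item $0$ and $+$ satisfy the strict $\eta$ rules: two terms of the same type are strictly equal if the context has a variable of type $0$, or if it has a variable of coproduct type and they become strictly equal on substituting each constructor for that variable;
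\item every type $\Gamma, t : T \vdash P(t)$ satisfies $P(t) \equiv P(t_0)$;
\item $\prod_{t:T} (\id_T \neq \const\,t)$ holds in $\mathcal M$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $\mathcal C$ be the cubical model of Cohen, Coquand, Huber, and M\"ortberg \cite{CCHM}.
Its polynomial model $\Poly(\mathcal C)$ satisfies $\FamCUA_\U$ \cite[\S\S4.2, 5.2]{CH}, $\CCUA_\U$ \cite[\S6.2]{CH}, and the rules in (ii) \cite[\S3.1]{CH}.
Each context, substitution, type, and term of $\Poly(\mathcal C)$ has a \emph{shape} in $\mathcal C$.
Taking shapes preserves context extension and the type $0$, and the action of a substitution on types depends only on its shape \cite[\S3]{CH}.
Finally, there is a closed small type $T$ of shape $1$, having a single position, together with a closed type $T'$ and maps $f_0,f_1 : T' \to T$ such that $f_0 \neq f_1$ \cite[\S5.1]{CH}.

Let $\mathcal M$ be the slice of $\Poly(\mathcal C)$ over the context $t_0 : T$.
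The univalence principles and (ii) pass to the slice.
The shape of a closed term of type $0$ in $\mathcal M$ would be a term of type $0$ over the unit type in $\mathcal C$, and there is none.
This proves (i).
For (iii), the substitutions that fix $\Gamma$ and send $t$ to $t$ and to $t_0$ have the same shape, by the $\eta$ rule for $1$ in $\mathcal C$.
For (iv), a path $\id_T = \const\,t$ would give $f_0 = \const\,t = f_1$ by precomposition.
\end{proof}

\subsection{Changing the coproducts}

\begin{lemma}\label{lem:coproduct}
In $\mathcal M$, the types $A \oplus B \coloneqq A + (B \times T)$, with constructors $a \mapsto \inl(a)$ and $b \mapsto \inr(b,t_0)$, satisfy the rules of $\ITT$ for binary coproducts.
The universe is closed under $\oplus$.
\end{lemma}
\begin{proof}
Let $P$ be a family over $A \oplus B$, with $d_0 : \prod_{a:A} P(\inl(a))$ and $d_1 : \prod_{b:B} P(\inr(b,t_0))$.
Using the eliminator for $+$, define a section of $P$ by
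\[
  \inl(a) \mapsto d_0\,a, \qquad \inr(b,t) \mapsto d_1\,b .
\]
The second clause is well typed by Proposition~\ref{prop:model}(iii), and both $\beta$ rules hold strictly.
These constructions are composites of operations of $\mathcal M$, so they are stable under substitution.
Closure of $\U$ follows because $T$ is small.
\end{proof}

By a \emph{simple type} we mean a type built from $\Bool$ using $\times$ and $\to$.

\begin{theorem}\label{thm:bool}
There is a model of $\ITT + \FamCUA_\U + \CCUA_\U$ with no closed term of type $0$ in which all of the following hold:
\begin{enumerate}
\item $\cpy \neq \id_\Bool$;
\item for all simple types $A,B$, some two closed $\ITT$-terms $f,g : A \to B$ satisfy $f \sim g$ and $f \neq g$;
\item $\coe(p)(\true) \neq \false$ for every $p : \Bool =_\U \Bool$.
\end{enumerate}
\end{theorem}
\begin{proof}
Take $\mathcal M$ and interpret binary coproducts by $\oplus$, leaving all other type formers as they are.
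This is a model of $\ITT$ by Lemma~\ref{lem:coproduct}.
The statements $\FamCUA_\U$ and $\CCUA_\U$ do not mention coproducts, so they still hold.

We reason inside $\mathcal M$, where $+$, $\inl$, and $\inr$ keep their original meaning.
The booleans are now $1 + (1 \times T)$, with $\false \equiv \inl(\star)$ and $\true \equiv \inr(\star,t_0)$.
Define $j : T \to \Bool$ by $j(t) \coloneqq \inr(\star,t)$.
It has a strict retraction, given by $\inl(x) \mapsto t_0$ and $\inr(x,t) \mapsto t$.
By Proposition~\ref{prop:model}(iv), therefore,
\begin{equation}\label{eq:nonconstant}
  j \neq \const\,b \qquad\text{for all } b : \Bool .
\end{equation}

For (i), the eliminator of Lemma~\ref{lem:coproduct} gives $\cpy \circ j \equiv \const\,\true$.
So a path $\cpy = \id_\Bool$ would contradict \eqref{eq:nonconstant}.

For (ii), we define closed terms $i_A : \Bool \to A$ and $r_A : A \to \Bool$ with $r_A i_A \equiv \id$ by induction on the simple type $A$.
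Both are the identity for $\Bool$, and
\begin{align*}
  i_{A \times B}(b) &\coloneqq (i_A b, i_B b), & r_{A \times B}(z) &\coloneqq r_A(\pr_1 z), \\
  i_{A \to B}(b) &\coloneqq \const(i_B b), & r_{A \to B}(h) &\coloneqq r_B\bigl(h(i_A\,\true)\bigr).
\end{align*}
The maps $f \coloneqq i_B \circ \cpy \circ r_A$ and $g \coloneqq i_B \circ r_A$ are homotopic.
Composing a path $f = g$ with $r_B$ and $i_A$ would give $\cpy = \id_\Bool$, contradicting (i).

For (iii), we first note that
\begin{equation}\label{eq:rigid}
  z : \Bool,\ q : z = \false \;\vdash\; z \equiv \false .
\end{equation}
By Proposition~\ref{prop:model}(ii), this can be checked on the constructors of $+$.
For $\inl(x)$ it is the $\eta$ rule for $1$.
For $\inr(y)$, the path $q$ yields an element of $0$, because the constructors are disjoint, and the $\eta$ rule for $0$ applies.

Now suppose that $e \coloneqq \coe(p)$ satisfies $e(\true) = \false$.
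For $t : T$, the type $e(jt) = \false$ is strictly equal to $e(\true) = \false$ by Proposition~\ref{prop:model}(iii), so it is inhabited.
Hence $ej \equiv \const\,\false$ by \eqref{eq:rigid}.
By path induction, $e$ has a retraction $e'$ with $e'e = \id$.
Then $j = e'ej \equiv \const(e'\,\false)$, contradicting \eqref{eq:nonconstant}.
\end{proof}

\begin{remark}
Since $\FE_\U$ proves $\cpy = \id_\Bool$, part (i) implies the main theorem of \cite{CH} and its analogue for $\CCUA_\U$.
Part (iii) shows that categorical univalence does not prove even the instance of $\AUA_\U$ given by boolean negation.
That instance does hold in the unmodified polynomial model, where negation is a strict isomorphism.
\end{remark}

\section{Variations}\label{sec:variations}

We consider two ways of weakening the assumptions of Theorem~\ref{thm:naive}.
In both cases our results are partial.

\subsection{Univalence for contractible types}

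Theorem~\ref{thm:naive} uses only paths of the form $\bigl(\sum_{a:A} Q(a)\bigr) =_\U A$ with each $Q(a)$ contractible.
The case $A \equiv 1$ is essentially the axiom that Orton and Pitts call \emph{contract} \cite[\S4]{OP}.

\begin{definition}
$\Contr_\U$ says that $1 =_\U P$ for every contractible $P : \U$.
\end{definition}

This weaker axiom suffices if the conclusion of Lemma~\ref{lem:power} is available for one large type.
No diagonal argument is then needed.

\begin{proposition}\label{prop:large}
Assume $\Contr_\U$, and assume that $A \to \sum_{P:\U} (1 =_\U P)$ is a proposition for every $A : \U$. Then $\FE_\U$ holds.
\end{proposition}
\begin{proof}
Let $P : A \to \U$ be a family of contractible types over $A : \U$, with paths $p_a : 1 =_\U P(a)$ from $\Contr_\U$.
By assumption $\lambda a.(1,\refl) = \lambda a.(P(a),p_a)$, and so $\const\,1 = P$.
The type $A \to 1$ is contractible by $\eta$, so $\prod_{a:A} P(a)$ is contractible by transport.
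Apply Proposition~\ref{prop:weak}.
\end{proof}

\begin{corollary}\label{cor:large}
\leavevmode
\begin{enumerate}
\item Suppose $X \to P$ is contractible for all types $X$ and all contractible types $P$, small or large. Then $\CUA_\U$ implies $\UA_\U$.
\item Extend $\ITT$ by a second universe $\V$, closed under the same type formers and containing $\U$ and all small types. Then $\Contr_\U$ and $\Contr_\V$ together imply $\FE_\U$.
\end{enumerate}
\end{corollary}
\begin{proof}
For (i), if $P : \U$ is contractible then so are $P \to P$ and $1 \to 1$.
Any map $1 \to P$ is therefore a categorical equivalence, and $\CUA_\U$ gives $\Contr_\U$.
Proposition~\ref{prop:large} gives $\FE_\U$, under which $\CUA_\U$ and $\UA_\U$ agree.

For (ii), the singleton $\sum_{P:\U} (1 =_\U P)$ lies in $\V$, so it equals $1$ by $\Contr_\V$.
The type of maps into it from any $A$ is then contractible, and Proposition~\ref{prop:large} applies.
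\end{proof}

We do not know what happens with a single universe and no assumption on large types.

\begin{question}
Does $\ITT + \CUA_\U + \Contr_\U$ prove $\FE_\U$?
\end{question}

\subsection{The \texorpdfstring{$\eta$}{eta} rules}

Some $\eta$ rule for functions is necessary for Theorem~\ref{thm:main}.
As observed in \cite[\S6.3]{CH}, a translation of Boulier, P\'edrot, and Tabareau \cite[\S3]{BPT} gives a model without this rule that satisfies approximate equivalence improvement and refutes $\FE$.

The $\eta$ rule for the unit type, which belongs to $\ITT$ but not to the theory of the HoTT Book \cite{HoTT}, enters Sections~\ref{sec:absorption}--\ref{sec:univalence} only through Lemma~\ref{lem:power}.
There it can be replaced by a path $\id_1 = \const\,\star$, which gives $\psi\varphi = \const(\psi\star)$ as required.
So in the absence of this rule, naive univalence reduces all of $\FE_\U$ to that one instance.
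We have not been able to derive the instance itself.

\begin{question}
In $\ITT$ without the $\eta$ rule for $1$, does $\NUA_\U$ or $\AUA_\U$ imply $\id_1 = \const\,\star$?
\end{question}

\section{Related work}\label{sec:related}

\subsection{Deriving function extensionality from univalence}

Voevodsky's proof \cite[\S4.9]{HoTT} and its variants by Bauer and Lumsdaine \cite{BL} and Licata \cite{Licata14} start from full univalence.
Cavallo and H\"ofer \cite[\S2.2]{CH} isolate the part that does not involve a universe: $\FE$ holds exactly when every equivalence is itself a categorical equivalence, and exactly when every endomap homotopic to the identity is equal to it.
Lemma~\ref{lem:reduction} is a form of the latter criterion.
They also note that approximate equivalence improvement implies the conclusion of Lemma~\ref{lem:power} \cite[\S6.3]{CH}.
The new step is Section~\ref{sec:diagonal}, which needs no relation between an equivalence and the categorical equivalence that replaces it.

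\subsection{Naive univalence}

Orton and Pitts \cite{OP} study naive univalence with $\FE$ as a standing assumption, and Swan \cite[Theorem 4.5]{Swan}, following Van den Berg, compares approximate univalence with univalence under the same assumption.
Corollary~\ref{cor:ua} removes the assumption from this comparison for the universe of a model of $\ITT$.
Corollary~\ref{cor:large}(ii) shows that, given our $\eta$ rules, Orton and Pitts' axiom \emph{contract} for a cumulative hierarchy of universes implies function extensionality at every level.
The naive axiom should be compared with the isomorphism reflection of Bauer and Winterhalter's cardinal model \cite[\S8.3]{Winterhalter}, a set-based model in which isomorphic types are equal although univalence fails.

\subsection{Diagonal arguments}

Lemma~\ref{lem:fix} adapts Lawvere's fixed point theorem \cite{Lawvere} to a situation where decoding recovers only underlying maps, and the last step of Proposition~\ref{prop:K} is Curry's \cite{Curry}.
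The overall strategy resembles Freyd's proof that a small complete category is a preorder \cite{Freyd}, which also embeds arbitrarily large powers in a fixed set.
That proof is classical.
De Jong and Escard\'o \cite{dJE} give related predicative results, in which the existence of certain small complete posets implies resizing principles.
Our argument needs neither excluded middle nor resizing, because the coding of Proposition~\ref{prop:code} is uniform in $X$ and can therefore be applied to identity types between codes.

\begin{thebibliography}{99}

\bibitem{BL}
A.~Bauer and P.~LeFanu Lumsdaine.
\emph{A Coq proof that Univalence Axioms implies Functional Extensionality}.
Note, 2011.

\bibitem{vdB}
B.~van den Berg.
Univalent polymorphism.
\emph{Annals of Pure and Applied Logic} 171(6), 2020.

\bibitem{BPT}
S.~Boulier, P.-M.~P\'edrot, and N.~Tabareau.
The next 700 syntactical models of type theory.
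In \emph{Certified Programs and Proofs (CPP)}, 2017.

\bibitem{CH}
E.~Cavallo and J.~H\"ofer.
Univalence without function extensionality.
In \emph{MFPS 2026}. arXiv:2605.00812.

\bibitem{CCHM}
C.~Cohen, T.~Coquand, S.~Huber, and A.~M\"ortberg.
Cubical type theory: a constructive interpretation of the univalence axiom.
In \emph{TYPES 2015}, LIPIcs 69, 2018.

\bibitem{Curry}
H.~B.~Curry.
The inconsistency of certain formal logics.
\emph{Journal of Symbolic Logic} 7(3):115--117, 1942.

\bibitem{Dorais}
F.~G.~Dorais.
Equivalent form of the univalence axiom.
MathOverflow question, 2013.

\bibitem{Freyd}
P.~Freyd.
\emph{Abelian Categories}.
Harper \& Row, 1964.

\bibitem{vG}
T.~von Glehn.
\emph{Polynomials and Models of Type Theory}.
PhD thesis, University of Cambridge, 2015.

\bibitem{dJE}
T.~de Jong and M.~H.~Escard\'o.
On small types in univalent foundations.
\emph{Logical Methods in Computer Science} 19(2), 2023. arXiv:2111.00482.

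\bibitem{Lawvere}
F.~W.~Lawvere.
Diagonal arguments and cartesian closed categories.
In \emph{Category Theory, Homology Theory and their Applications II}, Lecture Notes in Mathematics 92, pages 134--145. Springer, 1969.

\bibitem{Licata14}
D.~R.~Licata.
Another proof that univalence implies function extensionality.
Homotopy Type Theory blog, 2014.

\bibitem{Licata16}
D.~R.~Licata.
Weak univalence with ``beta'' implies full univalence.
Homotopy Type Theory mailing list, 2016.

\bibitem{OP}
I.~Orton and A.~M.~Pitts.
Decomposing the univalence axiom.
In \emph{TYPES 2017}, LIPIcs 104. arXiv:1712.04890 (numbering follows this version).

\bibitem{Rijke}
E.~Rijke.
\emph{Introduction to Homotopy Type Theory}.
Cambridge University Press, 2025. arXiv:2212.11082.

\bibitem{Swan}
A.~W.~Swan.
A categorical formulation of Kraus' paradox.
\emph{Logical Methods in Computer Science} 22(4), article 8, 2026. arXiv:2403.17961.

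\bibitem{HoTT}
The Univalent Foundations Program.
\emph{Homotopy Type Theory: Univalent Foundations of Mathematics}.
Institute for Advanced Study, 2013.

\bibitem{Winterhalter}
T.~Winterhalter.
\emph{Formalisation and Meta-Theory of Type Theory}.
PhD thesis, Universit\'e de Nantes, 2020.

\end{thebibliography}

\end{document}
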